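\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Arb}{\mathscr{A}}
\newcommand{\stree}{\mathscr{T}}
\newcommand{\Ope}{\mathscr{O}}
\newcommand{\Qpe}{\mathscr{Q}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\Ba}{\mathrm{Bar}}
\newcommand{\Bao}{\mathscr{B}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\wt}[1]{^{\underline{#1}}}

\title{Koszul duality for rooted operads and the compositions of enriched trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

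\begin{abstract}
M\'endez proved that his operad of rooted trees enriched with a monoid $M$ is Koszul if and only if $M$ is. We extend this theorem to every operad structure on those trees that respects roots, grafts at the leaves, and multiplies small trees by the product of $M$ up to taller trees. For any $M$ and over any field, the whole bar homology of such an operad is $X\cdot\mathrm{Tor}^M(\K,\K)$. This is a case of a theorem on operads with distinguished inputs, which gives a necessary and sufficient condition for a formula of this kind. When $M$ is Koszul, these structures are recognized in weight three, and they are Koszul dual to the operad structures on small trees. A quadratic counterexample shows that the hypothesis on roots cannot be removed. As applications, we compute the bar homology of the brace operad and prove that its higher analogues are Koszul.
\end{abstract}

\section{Introduction}

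Let $M$ be a monoid in the category of species with the ordinary product. The rooted trees enriched with $M$ form the species defined by $\Arb_M=X\cdot M(\Arb_M)$, and their generating function is the substitutional inverse of $x/M(x)$. The bar construction of a monoid lifts multiplicative inversion to complexes, and that of an operad lifts substitutional inversion. Write $H$ for the homology of either one. Whatever operad structure $\Ope$ is put on $\Arb_M$, the two sides of
\begin{equation}\label{goal}
H(\Ope)\cong X\cdot H(M)
\end{equation}
have the same Euler characteristic. Our purpose is to find out when they are isomorphic.

M\'endez \cite{Men} studied one such structure, which goes back to his thesis and to \cite{MY}. In it, all the sons of the replaced vertex are attached to the root of the inserted tree. For quadratic $M$ in characteristic zero, he identified the bar construction of the operad $\stree_M$ of small trees with $\Arb_{\Ba(M)}$, and deduced that $\Arb_M$ is Koszul exactly when $M$ is. Dotsenko \cite[Theorem 3.1]{Dot} later determined the bar constructions of the nonsymmetric analogues of both operads, for any connected graded algebra over any field. The species $\Arb_M$, however, carries many other operads, in which the sons are distributed over the inserted tree. The pre-Lie operad \cite{CL}, the brace operad and the enriched pre-Lie operads of Calaque and Willwacher \cite{CW} are of this kind. Dotsenko and Foissy \cite{DF} compared them with the operads of M\'endez in order to prove freeness theorems.

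We prove \eqref{goal} for every monoid $M$, over every field, and for every operad structure on $\Arb_M$ with the following three properties (corollary \ref{trees}). Compositions respect roots. Substitution at the leaves of a small tree is grafting. Substitution of a small tree at the root of another is the product of $M$, plus an arbitrary combination of taller trees. In particular, each of these operads is Koszul if and only if $M$ is.

The last two properties only tie the operad to $M$, so one would like to dispense with the first. This is impossible. We construct a quadratic operad on $\Arb_M$, with $M$ Koszul, that has the last two properties and is not Koszul (theorem \ref{counter}).

The natural setting for the proof is that of \emph{rooted operads}, in which every operation has a nonempty set of distinguished inputs. Every operad can be rooted in at least one way. A rooted operad $\Ope$ has a derivative $\partial\Ope$ with respect to its roots and a \emph{root monoid} $M_\Ope$, and these satisfy $\dim\partial\Ope\le\dim M_\Ope(\Ope)$. Our main theorem (theorem \ref{main}) says that equality holds if and only if the natural map $\partial H(\Ope)\to H(M_\Ope)$ is an isomorphism, and that this is decided in homological degrees two and three. For a quadratic operad with Koszul root monoid, equality up to weight three then implies equality in all weights, and Koszulness (corollary \ref{three}). No monomial order is involved in this test. The duality between $\Arb_M$ and $\stree_{M^!}$ also extends to all these structures (theorem \ref{duality}).

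Several of the ideas come from earlier work. Cutting a tree along a spine is the method of \cite{Men}. What we add to it is the action of the operad on the spine, which is zero for $\stree_M$. Operads with one root per operation were considered by Chapoton \cite[Appendix A]{Cha}. Chapoton and Livernet \cite{CL} proved that the pre-Lie operad is Koszul by means of a free module over an enveloping algebra. When every input is a root and the characteristic is zero, our equality is the PBW property of enveloping algebras studied by Khoroshkin, and for operads already known to be Koszul, theorem \ref{duality} becomes his criterion \cite[Theorem 4.1]{Kho}. Freeness of the ordinary derivative is used in a similar way in \cite{Dot2}. The test in weight three is modelled on the PBW theorem for nonhomogeneous quadratic algebras \cite{BG,PP}.

\section{Species, monoids and operads}

Let $\K$ be a field of any characteristic. A species $F$ assigns to each finite set $U$, functorially in bijections, a finite dimensional vector space $F[U]$ with two gradings. The \emph{degree} $|a|\in\mathbb Z$ serves only for the Koszul sign rule. The \emph{weight} is a nonnegative integer, and $F\wt w$ denotes the part of weight $w$. All maps preserve weight. We write $F\equiv G$ if $\dim F\wt w[n]=\dim G\wt w[n]$ for all $w$ and $n$. Product, substitution and derivative are given by
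\begin{gather*}
(F\cdot G)[U]=\bigoplus_{U_1\uplus U_2=U}F[U_1]\otimes G[U_2],\qquad
F(G)[U]=\bigoplus_{\pi}F[\pi]\otimes\bigotimes_{V\in\pi}G[V],\\
F'[U]=F[U\uplus\{\star\}].
\end{gather*}
In the substitution, $\pi$ runs over the partitions of $U$ and $G[\emptyset]=0$. These formulas involve only direct sums and tensor products, so the K\"unneth formula holds for them in every characteristic. We write $X$ for the singleton species, $E=\sum_iE_i$ for the species of sets, and $s$ for the suspension, with $d(sx)=-s\,dx$.

A monoid is always of the form $M=1+M_+$, where $M_+[\emptyset]=0$. An operad is always of the form $\Ope=X+\Ope_+$, where $\Ope_+[U]=0$ for $|U|\le1$. Both $M_+$ and $\Ope_+$ are assumed to have positive weights. This is no restriction, since one can always give $M[n]$ weight $n$ and $\Ope[n]$ weight $n-1$. The free monoid on $F$ is denoted by $\LL(F)$, and the free operad on $G$ by $\Fr(G)$.

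\subsection{Bar constructions}

\begin{defi}\emph{Bar homology.}
The bar construction of an operad is $\Bao(\Ope)=\Fr(s\Ope_+)$. Its differential is the sum, over the internal edges of a tree, of the contractions
\begin{equation}\label{contract}
sa\otimes sb\longmapsto(-1)^{|a|}s(a\circ_ub).
\end{equation}
The bar construction of a monoid is $\Ba(M)=\LL(sM_+)$. Its differential applies $sa\otimes sb\mapsto(-1)^{|a|}s(ab)$ to consecutive factors. If $M$ has a differential of its own, this is added. The \emph{bar degree} is the number of suspensions. We denote the homology in bar degree $i$ by $H_i(\Ope)$ and $H_i(M)=\mathrm{Tor}_i^M(\K,\K)$. An operad or a monoid is \emph{Koszul} if $H_i$ is concentrated in weight $i$ for every $i$.
\end{defi}

Euler characteristics will always be taken with respect to the bar degree. We use the following standard facts, in which ``quadratic'' means generated in weight one with relations in weight two. See \cite{LV}, and \cite{Fre,DK} for arbitrary characteristic.
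\begin{itemize}
\item An operad is quadratic if and only if $H_1$ and $H_2$ are concentrated in weights $1$ and $2$ respectively.
\item Let $\Ope$ be quadratic and $G=\Ope\wt1$. Its dual $\Ope^!$ is generated by $(sG)^*$, and its relations are the annihilator of $H_2(\Ope)\subseteq\Fr(sG)\wt2$. We apply no operadic suspension. Then $(\Ope^!)\wt w=(H_w(\Ope)\wt w)^*$ and $\Ope^{!!}\cong\Ope$, and $\Ope^!$ is Koszul if and only if $\Ope$ is.
\end{itemize}
The same facts hold for monoids, with $\LL$ in place of $\Fr$ and with the same proofs as for algebras \cite{PP,Men}.

\subsection{Right modules}

Let $N$ be a right $\Ope$-module. Denote by $\overline N$ its quotient by the span of the elements $a\circ_up$ with $p\in\Ope_+$.

The one-sided bar construction of $N$ is $B(N)=N(\Bao(\Ope))$. Its differential is the one induced by $\Bao(\Ope)$, plus the terms in which the lowest vertex $sb$ of one of the trees is changed into $-b$ and acts on $N$. Equivalently, $sB(N)$ consists of trees whose lowest vertex is decorated by $sN$, and all edges are contracted by the rule \eqref{contract}. The functor $B$ is exact, and $H_0B(N)=\overline N$. Moreover, $B(N_1\cdot N_2)=B(N_1)\cdot B(N_2)$ as complexes.

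\begin{lem}\label{free}
For any species $L$, the complex $B(L(\Ope))$ is the direct sum of $L$ and a contractible complex.
\end{lem}

\begin{proof}
As a species, $B(\Ope)=X\oplus\Bao(\Ope)_+\oplus\Ope_+(\Bao(\Ope))$. The third summand is a subcomplex. The component of the differential from the second summand to the third removes the suspension of the lowest vertex, and is bijective. Thus $B(\Ope)$ is the sum of $X$ and the cone of an isomorphism. Now use $B(L(\Ope))=L(B(\Ope))$.
\end{proof}

\begin{defi}\emph{Defect.}
The defect of $N$ in weight $w$ is the sequence
\[
\delta_w(n)=\dim\overline N(\Ope)\wt w[n]-\dim N\wt w[n],\qquad n\ge0.
\]
\end{defi}

\begin{lem}\label{defect}
The defect is nonnegative. If it vanishes in all weights less than $w$, then $H_jB(N)\wt w=0$ for $j\ge2$, and $\dim H_1B(N)\wt w[n]=\delta_w(n)$.
\end{lem}

\begin{proof}
Filter $N$ by the submodules generated by its components of cardinality at most $k$. The $k$th quotient vanishes below cardinality $k$, agrees with $\overline N$ in cardinality $k$, and is generated by that component. We obtain an exact sequence of right modules
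\[
0\longrightarrow Z\longrightarrow\overline N(\Ope)\longrightarrow\gr N\longrightarrow0,
\]
in which the surjection induces an isomorphism on $H_0B$. Hence $\delta_w(n)=\dim Z\wt w[n]\ge0$.

Suppose that $Z$ vanishes in weights less than $w$. Then $B(Z)\wt w=Z\wt w$, placed in bar degree zero. By lemma \ref{free} and the long exact sequence, the homology of $B(\gr N)\wt w$ is $\overline N\wt w$ in bar degree zero, $Z\wt w$ in bar degree one, and zero elsewhere.

In each cardinality, $B(N)$ has a finite filtration with associated graded complex $B(\gr N)$. So $H_jB(N)\wt w=0$ for $j\ge2$. The two complexes have the same $H_0$ and the same Euler characteristic, which gives the dimension of $H_1$.
\end{proof}

\section{Rooted operads}

\begin{defi}\emph{Rooted species and operads.}
A species $F$ is \emph{rooted} if it has a decomposition
\[
F[U]=\bigoplus_{\emptyset\ne S\subseteq U}F[U]_S
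\]
compatible with bijections and with the gradings. The elements of $S$ are the \emph{roots} of the vectors in $F[U]_S$. Put
\[
\partial F[U]=\bigoplus_{S\ni\star}F[U\uplus\{\star\}]_S .
\]
An operad is \emph{rooted} if its species is rooted and, whenever $a$ has roots $S$ and $b$ has roots $T$, the composite $a\circ_ub$ has roots $(S\setminus\{u\})\cup T$ if $u\in S$, and roots $S$ otherwise. We say \emph{simply rooted} when only singletons $S$ occur.
\end{defi}

The functor $\partial$ is exact. Since sets of roots are nonempty, $\partial F=0$ only if $F=0$. If $F$ is simply rooted, then $F=X\cdot\partial F$.

\begin{ex}
Any operad is rooted by declaring all inputs to be roots, and then $\partial\Ope=\Ope'$. The symmetrization of a nonsymmetric operad is simply rooted by the first input. If $G$ is rooted, so is $\Fr(G)$: a leaf is a root when the path from it to the output enters every vertex through a root.
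\end{ex}

If $\Ope$ is rooted, contracting an edge of a tree in $\Bao(\Ope)$ does not change its roots. Hence $\Bao(\Ope)$ is a complex of rooted species and $H(\Ope)$ is rooted. If $\Ope$ is also quadratic, then $\Ope^!$ is a rooted operad. In a tree of $\partial\Fr(G)$, we call the path from $\star$ to the output the \emph{spine}.

\subsection{The root monoid}

Let $\Ope$ be rooted. The species $\partial\Ope$ is a monoid with product $ab=a\circ_\star b$. It is also a right $\Ope$-module, by composition at the inputs other than $\star$. By the operad axioms, the product $\partial\Ope\cdot\partial\Ope\to\partial\Ope$ is a map of right modules. It therefore descends to $\overline{\partial\Ope}$.

\begin{defi}\emph{Arboreal operads.}
The \emph{root monoid} of $\Ope$ is $M_\Ope=\overline{\partial\Ope}$. The defect of $\Ope$ is that of the module $\partial\Ope$. We call $\Ope$ \emph{arboreal} if its defect is zero, that is, if
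\begin{equation}\label{arboreal}
\partial\Ope\equiv M_\Ope(\Ope).
\end{equation}
\end{defi}

For a simply rooted operad, \eqref{arboreal} reads $\Ope\equiv X\cdot M_\Ope(\Ope)$. It says that $\Ope$ has the dimensions of $\Arb_{M_\Ope}$.

The root monoid can be read from a presentation. Let $G$ be a rooted species of weight one and put $F=\partial G$. A tree with two vertices has either both of them on the spine or only one, so
\[
\partial\Fr(G)\wt2=F^2\oplus(F'\cdot G).
\]

\begin{lem}\label{present}
Let $\Ope$ be a rooted quadratic operad with generators $G$ and relations $R$. Then $M_\Ope$ is the quadratic monoid generated by $F=\partial G$ whose relations are the projection of $\partial R$ to $F^2$.
\end{lem}

\begin{proof}
The monoid $M_\Ope$ is the quotient of $\partial\Fr(G)$ by two subspaces. The first is spanned by the trees with a vertex off the spine, and dividing by it leaves $\LL(F)$. The second is spanned by the trees in which one vertex carries a relation and the others carry generators. Such a tree has zero image in $\LL(F)$ unless all these vertices are on the spine. In that case its image is a word in $F$ into which the projection of an element of $\partial R$ has been inserted.
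\end{proof}

\subsection{Operad structures on enriched trees}

Let $M$ be a monoid. An $M$-enriched tree on $U$ is a rooted tree with vertex set $U$ in which every vertex is decorated by an element of $M$ on its set of sons. Its weight is the sum of the weights of the decorations. These trees span $\Arb_M[U]$. A tree is \emph{small} if every vertex other than the root is a leaf. We write $c_m$ for the small tree whose root is decorated by $m$.

\begin{defi}\emph{Operads of $M$-enriched trees.}
An operad of $M$-enriched trees is any operad structure on the weight graded species $\Arb_M$ with the following properties.
\begin{itemize}
\item[(T1)] The roots of the trees make it a simply rooted operad.
\item[(T2)] Substituting trees $t_1,\dots,t_k$ for the sons of the root of $c_m$ gives the tree with root decoration $m$ and branches $t_1,\dots,t_k$.
\item[(T3)] Substituting $c_{m'}$ for the root of $c_m$ gives $c_{mm'}$, plus a linear combination of trees that are not small.
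\end{itemize}
\end{defi}

The operad $\Arb_M$ of M\'endez is the one with no extra terms in (T3). His operad $\stree_M=X\cdot M$ is its quotient by the trees that are not small. We multiply in the order of \cite{DF}, which is opposite to that of \cite{Men}. This does not affect $H(M)$.

\begin{prop}\label{recognize}
An operad $\Ope$ of $M$-enriched trees is arboreal, its root monoid is $M$, and $\partial\Ope$ is the free module $M(\Ope)$. Conversely, in characteristic zero, every simply rooted arboreal operad is isomorphic to an operad of $M_\Ope$-enriched trees.
\end{prop}

\begin{proof}
As a species, $\partial\Ope=M(\Arb_M)$. By (T2), this identification is the module map $M(\Ope)\to\partial\Ope$ that extends $m\mapsto c_m$. So $\partial\Ope$ is free, and $M_\Ope$ is its quotient by the trees that are not small. By (T3), the product of this quotient is that of $M$.

For the converse, choose an equivariant section $M_\Ope\to\partial\Ope$. The induced module map $M_\Ope(\Ope)\to\partial\Ope$ is onto, by induction on the cardinality. It is then bijective by \eqref{arboreal}. Iterating $\Ope\cong X\cdot M_\Ope(\Ope)$ identifies $\Ope$ with $\Arb_{M_\Ope}$ in such a way that (T1) and (T2) hold. Property (T3) is the definition of the product of $M_\Ope$.
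\end{proof}

\section{Koszul duality for rooted operads}

\subsection{The spine decomposition}

Since $\partial\Ope$ is a monoid in right modules, $B(\partial\Ope)$ is a differential graded monoid.

\begin{theo}\label{spine}
For every rooted operad $\Ope$ there is an isomorphism of complexes of species, preserving the total bar degree,
\begin{equation}\label{spineeq}
\partial\Bao(\Ope)\cong\Ba\bigl(B(\partial\Ope)\bigr).
\end{equation}
\end{theo}

\begin{proof}
Put $D=B(\partial\Ope)$. Take a tree in $\partial\Bao(\Ope)$, and let $v_1,\dots,v_r$ be the vertices of its spine, starting from the output. The leaf $\star$ is a root exactly when the spine enters each $v_i$ through a root. So $v_i$ is decorated by $s(\partial\Ope)_+$, and its other inputs carry arbitrary trees of $\Bao(\Ope)$, possibly reduced to a leaf. Together with these trees, $v_i$ is an element $sx_i$ of $sD_+$. Sending the tree to $sx_1\otimes\dots\otimes sx_r$, with the sign rule for the reordering of factors, is an isomorphism of species.

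An internal edge off the spine belongs to one of the pieces $sx_i$. By the description of $sB(N)$, contracting these edges gives the part of the differential of $\Ba(D)$ induced by that of $D$.

For an edge of the spine, write $x_i=a\otimes t$ and $x_{i+1}=b\otimes t'$, where $a,b\in\partial\Ope$ and $t,t'$ are the attached forests. By \eqref{contract}, contracting this edge sends $sa\otimes t\otimes sb\otimes t'$ to
\[
(-1)^{|t|(|b|+1)+|a|}\,s(ab)\otimes t\otimes t'=(-1)^{|x_i|}\,s(x_ix_{i+1}).
\]
These terms form the remaining part of the differential of $\Ba(D)$.
\end{proof}

\begin{ex}
For $\Ope=\stree_M$ we have $\partial\Ope=M$, and $\Ope_+$ acts on it by zero. Equation \eqref{spineeq} becomes $\Bao(\stree_M)=X\cdot\Ba(M)(\Bao(\stree_M))$. This is the isomorphism $\Bao(\stree_M)=\Arb_{\Ba(M)}$ of M\'endez.
\end{ex}

\subsection{The homology of arboreal operads}

The projection $\varepsilon:B(\partial\Ope)\to M_\Ope$ onto $H_0$ is a morphism of differential graded monoids. By theorem \ref{spine}, $\Ba(\varepsilon)$ is a chain map $\theta:\partial\Bao(\Ope)\to\Ba(M_\Ope)$. It kills the trees with a vertex off the spine, and projects the decorations of the other trees to $M_\Ope$. Denote the induced maps by
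\[
\theta_i:\partial H_i(\Ope)\longrightarrow H_i(M_\Ope).
\]

\begin{prop}\label{sequence}
Let $\Ope$ be a rooted operad whose defect vanishes in all weights less than $w$. Then, in weight $w$, the map $\theta_i$ is bijective for $i\ne2,3$, and there is an exact sequence
\begin{equation}\label{five}
0\to\partial H_3(\Ope)\xrightarrow{\ \theta_3\ }H_3(M_\Ope)\to\Delta\to\partial H_2(\Ope)\xrightarrow{\ \theta_2\ }H_2(M_\Ope)\to0
\end{equation}
with $\dim\Delta[n]=\delta_w(n)$.
\end{prop}

\begin{proof}
Put $D=B(\partial\Ope)$, $M=M_\Ope$, $I=\ker\varepsilon$ and $\Delta=H_1B(\partial\Ope)\wt w$. By lemma \ref{defect}, the surjection $\varepsilon$ is a quasi-isomorphism in weights less than $w$. By the same lemma, the homology of $I\wt w$ is $\Delta$, placed in bar degree one, and $\Delta$ has the stated dimensions.

The map $\theta$ is onto, and its kernel contains the subcomplex $sI$ of words of length one. Filter $(\ker\theta)/sI$ by the length of words. The graded pieces are the kernels of the surjections
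\[
(sD_+)^r\longrightarrow(sM_+)^r,\qquad r\ge2.
\]
In a word of weight $w$ and length $r\ge2$, every factor has weight less than $w$. By the K\"unneth formula, these surjections are quasi-isomorphisms in weight $w$. Hence $(\ker\theta)/sI$ is acyclic in that weight, and the homology of $(\ker\theta)\wt w$ is $\Delta$, placed in bar degree two. The long exact sequence of $\theta$ gives all the assertions.
\end{proof}

\begin{theo}\label{main}
For a rooted operad $\Ope$ over any field, the following statements are equivalent.
\begin{enumerate}
\item The operad $\Ope$ is arboreal.
\item The map $\theta_i:\partial H_i(\Ope)\to H_i(M_\Ope)$ is an isomorphism for every $i$.
\item The map $\theta_2$ is injective and $\theta_3$ is surjective.
\end{enumerate}
When they hold, $\Ope$ is quadratic if and only if $M_\Ope$ is, and $\Ope$ is Koszul if and only if $M_\Ope$ is.
\end{theo}

\begin{proof}
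Under the first statement, proposition \ref{sequence} applies in every weight with $\Delta=0$. This gives the second statement, which contains the third. Assume the third, and suppose that $w$ is the least weight with nonzero defect. Then \eqref{five} forces $\Delta=0$, a contradiction.

Finally, the rooted species $H_i(\Ope)\wt w$ vanishes if and only if $\partial H_i(\Ope)\wt w$ does. Under the second statement, $H_i(\Ope)$ and $H_i(M_\Ope)$ are therefore nonzero in the same weights.
\end{proof}

\begin{cor}\label{trees}
Let $M$ be any monoid and let $\Ope$ be any operad of $M$-enriched trees. Then there are isomorphisms of weight graded species
\[
H_i(\Ope)\cong X\cdot H_i(M),\qquad i\ge0.
\]
In particular, $\Ope$ is Koszul if and only if $M$ is Koszul.
\end{cor}

\begin{proof}
Apply proposition \ref{recognize} and theorem \ref{main}. The species $H_i(\Ope)$ is simply rooted, so it equals $X\cdot\partial H_i(\Ope)$.
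\end{proof}

\begin{rem}
For an operad of $M$-enriched trees, the map $\Bao(\Ope)\to X\cdot\Ba(M)$ is a quasi-isomorphism over any commutative ring. Indeed, $\partial\Ope$ is free, so by lemma \ref{free} the complex $D$ is the sum of $M$ and a contractible complex. The kernel of $(sD_+)^r\to(sM_+)^r$ is then contractible for every $r$, and no count of dimensions is needed.
\end{rem}

By \eqref{five}, the first nonzero defect can only occur in a weight where $H_2(\Ope)$ or $H_3(M_\Ope)$ is nonzero. This makes the hypothesis of theorem \ref{main} checkable in low weight.

\begin{cor}\label{three}
Let $\Ope$ be a rooted quadratic operad whose root monoid is Koszul. If the defect vanishes in weights two and three, then $\Ope$ is arboreal and Koszul.
\end{cor}

\begin{proof}
The species $H_2(\Ope)$ has weight two and $H_3(M_\Ope)$ has weight three. So there is no first weight with nonzero defect, and theorem \ref{main} applies.
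\end{proof}

Let $M$ be a quadratic monoid with generators $F$ and relations $R\subseteq F^2$. For a map of species $\varphi:R\to F'\cdot(X\cdot F)$, let $\Ope_\varphi$ be the simply rooted quadratic operad with generators $X\cdot F$ and relations $X\cdot\{r-\varphi(r):r\in R\}$.

\begin{cor}\label{classify}
Let $M$ be Koszul. The simply rooted arboreal operads with root monoid $M$ are exactly the operads $\Ope_\varphi$ that have the dimensions of $\Arb_M$ in weight three. All of them are Koszul. If $H_3(M)=0$, every $\varphi$ gives such an operad.
\end{cor}

\begin{proof}
By lemma \ref{present}, the root monoid of $\Ope_\varphi$ is $M$. Its defect is zero up to weight two, because $\partial\Ope_\varphi\wt2\equiv M\wt2+F'\cdot X\cdot F$. Its defect in weight three is then zero exactly when $\Ope_\varphi\wt3\equiv\Arb_M\wt3$. In that case corollary \ref{three} applies. If $H_3(M)=0$, this defect is zero by \eqref{five}.

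Conversely, a simply rooted arboreal operad with root monoid $M$ is quadratic by theorem \ref{main}, and is generated by $X\cdot F$. Let $X\cdot\widetilde R$ be its relations. The projection $\widetilde R\to R$ is onto by lemma \ref{present}, and is injective because the defect in weight two is zero. So $\widetilde R$ is the graph of a map $-\varphi$.
\end{proof}

\subsection{Operad structures on small trees}

We turn to the dual side. A simply rooted operad $\Qpe$ with $\partial\Qpe=K$ is an operad structure on the small trees $X\cdot K$. Composition at the root is the product of $K$, but composition at the other vertices need not vanish, as it does in $\stree_K$.

\begin{theo}\label{duality}
Let $K$ and $M$ be Koszul monoids.
\begin{enumerate}
\item Every rooted operad $\Qpe$ with $\partial\Qpe\cong K$ as monoids is Koszul, and $\Qpe^!$ is arboreal with root monoid $K^!$.
\item Every arboreal operad $\Ope$ with root monoid $M$ satisfies $\partial(\Ope^!)\cong M^!$ as monoids.
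\end{enumerate}
Hence Koszul duality is a bijection, up to isomorphism, between the arboreal operads with root monoid $M$ and the rooted operads $\Qpe$ with $\partial\Qpe\cong M^!$.
\end{theo}

\begin{proof}
For the first part, filter $\partial\Bao(\Qpe)$ by the total weight of the vertices on the spine. Contracting an edge that joins a side tree to the spine raises this weight, and the other contractions preserve it. By theorem \ref{spine}, the associated graded complex is $\Ba(K)(\Bao(\Qpe))$. Its homology is $H(K)(H(\Qpe))$.

Suppose that bar degree equals weight in $H(\Qpe)[m]$ for all $m\le n$. The same then holds in $H(K)(H(\Qpe))[n]$, hence in $\partial H(\Qpe)[n]$, and hence in $H(\Qpe)[n+1]$. By induction, $\Qpe$ is Koszul. Comparing Euler characteristics in each weight gives $\partial H(\Qpe)\equiv H(K)(H(\Qpe))$. Dually,
\[
\partial(\Qpe^!)\equiv K^!(\Qpe^!).
\]

It remains to identify the root monoid of $\Qpe^!$. Put $G=\Qpe\wt1$ and $F=\partial G$. By lemma \ref{present}, its relations are the restrictions to $(sF)^2$ of the linear forms on $\partial\Fr(sG)\wt2$ that vanish on $\partial H_2(\Qpe)$. These restrictions form the annihilator of
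\[
\partial H_2(\Qpe)\cap(sF)^2=\ker\bigl((sF)^2\to sK\wt2\bigr)=H_2(K).
\]
Thus $M_{\Qpe^!}=K^!$. This last step uses only that $\Qpe$ and $K$ are quadratic.

For the second part, put $G=\Ope\wt1$ and $F=\partial G$. By theorem \ref{main}, $\Ope$ is Koszul and $\theta$ induces an isomorphism $\partial H(\Ope)\to H(M)$. This isomorphism is a restriction of the projection $\partial\Fr(sG)\to\LL(sF)$ onto the trees with all their vertices on the spine. The transpose of that projection is the inclusion of monoids $\LL((sF)^*)\to\partial\Fr((sG)^*)$. So the transposed isomorphism $M^!\to\partial(\Ope^!)$ is multiplicative.
\end{proof}

\section{Applications: pre-Lie operads and braces}

The monoid $E$ is Koszul, with $H_i(E)=E_i(sX)$, since its bar complex computes the homology of Boolean lattices \cite{Men}. The operad $\mathrm{NAP}=\Arb_E$ and the pre-Lie operad are both operads of $E$-enriched trees. Corollary \ref{trees} thus contains the theorem of \cite{CL} that the latter is Koszul. There is no third structure.

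\begin{prop}
Every operad of $E$-enriched trees is isomorphic to $\mathrm{NAP}$ or to $\PL$.
\end{prop}

\begin{proof}
We use corollary \ref{classify} with $F=X$. Write $xy$ for the tree with root $x$ and son $y$, and put $[y,z]=yz-zy$. By equivariance, $\varphi$ is determined by a scalar $\lambda$, and the defining relation is
\[
(xy)z-(xz)y=\lambda\,x[y,z].
\]
For the operators $\rho_y:x\mapsto xy$, it reads $[\rho_z,\rho_y]=\lambda\rho_{[y,z]}$. The Jacobi identity for these operators gives $\lambda^2\sum x[[y,z],t]=0$, where the sum is over the cyclic permutations of $y,z,t$. The relation also gives $\sum[[y,z],t]=(\lambda-1)\sum y[z,t]$. Therefore
\[
\lambda^2(\lambda-1)\sum x(y[z,t])=0.
\]
By (T2), the sum is a signed sum of six different paths. So $\lambda=0$ or $\lambda=1$, and these values define $\mathrm{NAP}$ and $\PL$.
\end{proof}

In the rest of this section $\K$ has characteristic zero. Let $C$ be a Hopf cooperad with finite dimensional components and $C[\emptyset]=\K$. We recall two constructions from \cite[Section 3]{DF}. First, cocomposition with $C[\emptyset]$ gives maps $C[U]\to C[U\uplus V]$. Multiplying the images of $C[U]$ and $C[V]$ in the algebra $C[U\uplus V]$ makes $C$ a monoid $C^\bullet$. Second, the Calaque--Willwacher operad $\PL_C$ has underlying species $\Arb_C$. To substitute a tree $t$ for a vertex $u$, one sums over all ways of attaching the sons of $u$ to vertices of $t$. In each term, the decoration of $u$ is cocomposed along $t$ and multiplied into the decorations of $t$.

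\begin{cor}\label{prelieC}
We have $H(\PL_C)\cong X\cdot H(C^\bullet)$.
\end{cor}

\begin{proof}
Property (T1) is clear. A leaf has no sons and is decorated by the unit, whose cocompositions are products of units. This gives (T2). When a small tree is substituted for the root of another, the only small term is the one in which all the sons go to the root. Its decoration is the product in $C^\bullet$, which gives (T3). Now apply corollary \ref{trees}.
\end{proof}

For $d\ge1$, let $C_d$ be the cohomology cooperad of the unital little $d$-discs operad. Then $\PL_{C_1}$ is the brace operad, on planar rooted trees \cite{DF}. Let $c(n,i)$ be the number of permutations of $n$ elements with $i$ cycles.

\begin{cor}
For every $d\ge1$ and $n\ge2$,
\[
\dim H_i(\PL_{C_d})[n]=n\,c(n-1,i).
\]
For the brace operad, $H_i\cong X\cdot E_i(s\Lie^*)$. Its minimal model thus has $n!$ generators of arity $n$, of which $n\,c(n-1,i)$ have degree $i-1$. For $d\ge2$, the operad $\PL_{C_d}$ is Koszul, for the weight in which a tree with $n$ vertices and cohomological degree $k(d-1)$ has weight $n-1-k$.
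\end{cor}

\begin{proof}
In each case $C_d^\bullet$ is a free commutative monoid $E(L)$ with $\dim L[n]=(n-1)!$. For $d=1$ it is the shuffle monoid of linear orders, and the dual of the Poincar\'e--Birkhoff--Witt isomorphism of coalgebras gives $L=\Lie^*$. For $d\ge2$, the algebra $C_d[U]$ is generated by classes $\omega_{uv}$ of degree $d-1$, subject to the Arnold relations \cite{Coh}. These relations preserve the connected components of the graph of a monomial. So $C_d^\bullet=E(L)$, where $L[n]$ is the part of top degree $(n-1)(d-1)$.

Now $\Ba(E(L))=\Ba(E)(L)$, and hence $H_i(C_d^\bullet)=E_i(sL)$. With corollary \ref{prelieC}, this gives the homology and its dimensions. For $d\ge2$, the stated weight is additive under composition, and it gives $L$ weight one. So $H_i$ has weight $i$.
\end{proof}

\begin{ex}
Theorem \ref{main} also applies when some operations have several roots. The post-Lie operad $\Ope$ is generated by a Lie bracket and a product $xy$, with
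\[
[x,y]z=[xz,y]+[x,yz],\qquad x[y,z]=(xy)z-x(yz)-(xz)y+x(zy).
\]
Take as roots both inputs of the bracket and the first input of the product. Lemma \ref{present} gives $M_\Ope=E(2X)$, which is Koszul. By \cite{Val}, composition identifies $\Ope$ with $\Lie(\mathrm{Mag})$, where $\mathrm{Mag}$ is the free operad on the product. Let $m=x+m^2$ be the generating function of $\mathrm{Mag}$. Then $\Ope(x)=-\log(1-m)$, and $\partial\Ope=\Lie'(\mathrm{Mag})\cdot\partial\mathrm{Mag}$ has generating function $(1-m)^{-2}=e^{2\Ope(x)}$. So $\Ope$ is arboreal, and we recover Vallette's theorem that it is Koszul.
\end{ex}

\section{Counterexamples: the role of the hypotheses}

For a connected graded algebra $A$, let $M_A=\sum_nA_n\otimes X^n$ be the monoid whose product multiplies in $A$ and concatenates linear orders. Since $\Ba(M_A)\wt w=\Ba(A)\wt w\otimes X^w$, the monoid $M_A$ is quadratic or Koszul exactly when $A$ is.

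\subsection{Compositions that move the root}

\begin{theo}\label{counter}
Over every field there are a Koszul monoid $M$ and a binary quadratic operad structure on $\Arb_M$ that satisfies (T2) and (T3) but is not Koszul.
\end{theo}

\begin{proof}
Let $A=\K\langle f,g,h,k\rangle/(fh,gk,hk)$ and $M=M_A$. A quadratic monomial algebra is Koszul, and its bar homology has as basis the words whose consecutive pairs are all relations \cite{PP}. Here the longest such word is $fhk$, so $H(M)\wt4=0$.

Let $\Ope$ be generated by four binary operations $f,g,h,k$ without symmetry, subject to
\begin{align}
f(h(x,z),y)&=g(x,h(y,z)),\label{r1}\\
g(k(x,z),y)&=f(y,k(x,z)),\label{r2}\\
h(k(x,z),y)&=0.\label{r3}
\end{align}
Call a tree monomial \emph{normal} if it contains none of the three left hand sides. A normal monomial consists of its leftmost leaf, a nonzero word of $A$ read along the path to that leaf, and normal monomials attached at the second inputs along the path. So the normal monomials span a species $\Arb_M$, in which the root is the leftmost leaf and the small trees are the normal left combs. Only relation \eqref{r2} moves the root.

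\smallskip
\emph{The normal monomials are a basis of $\Ope$.} Call a monomial \emph{bad} if it contains the left hand side of \eqref{r3}. A basis of $\Ope$ is given by the classes of monomials under \eqref{r1} and \eqref{r2} that contain no bad monomial. We must show that each of these classes contains exactly one normal monomial, and that the other classes contain none.

Define a \emph{cluster} to be a vertex labelled $f$ or $g$, together with the two maximal chains of $h$-vertices, linked through their first inputs, that start at its two inputs. A move \eqref{r1} or \eqref{r2} rearranges one cluster and carries along the subtrees attached to it. It changes neither the moves available in the other clusters nor the occurrences of \eqref{r3} whose $h$-vertex is outside this cluster. We may therefore study the states of one cluster at a time. Each $h$-vertex keeps its second argument, which we omit.

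Apply the moves from left to right. A state admits at most one move, and there are finitely many states. Hence all the states of a class flow to one terminal state, or all of them flow to one cycle.

A move can destroy an occurrence of \eqref{r3} only if it is \eqref{r1} with $x=\kappa$, a subtree whose lowest vertex is $k$. Two more moves then restore such an occurrence:
\[
f(h(\kappa),y)\to g(\kappa,h(y))\to f(h(y),\kappa)\to g(y,h(\kappa)).
\]
So if a class with a terminal state contains a bad state, its terminal state is bad. Along a cycle the two moves alternate, and \eqref{r1} can be followed by \eqref{r2} only when $x=\kappa$. So every cycle contains a bad state. The classes without bad states thus correspond to the terminal states that are not bad, as required.

\smallskip
\emph{Properties (T2) and (T3).} Substituting normal monomials at the second inputs of a normal left comb gives a normal monomial, which is (T2). The composite of two normal left combs at the root is a left comb. If it is normal, it is the product in $M$. Otherwise that product is zero, and the comb either vanishes in $\Ope$ or reaches its normal form after at least one move. The result of a move is never a left comb. This proves (T3).

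\smallskip
\emph{The operad is not Koszul.} Put $\kappa_1=k(x_1,x_2)$ and $\kappa_2=k(x_3,x_4)$, and let $\sigma=(x_1\,x_3)(x_2\,x_4)$. Regard
\[
t=f(h(\kappa_1,z),\kappa_2),\qquad u=g(\kappa_1,h(\kappa_2,z))
\]
as trees with four vertices in $\Bao(\Ope)$. In both, contracting the edge between $h$ and $k$ gives zero. Let $p$ and $q$ be obtained from $t$ by contracting the edge at the first and at the second input of $f$ respectively. By \eqref{r1} and \eqref{r2},
\[
dt=\pm p\pm q,\qquad du=\pm p\pm\sigma q.
\]
Choose the sign of $u$ so that $p$ cancels. Then $d(t+u)=\pm(1+\epsilon\sigma)q$ for some $\epsilon=\pm1$. Since $\sigma^2=1$, the element $(1-\epsilon\sigma)(t+u)$ is a cycle. It is nonzero, because $t,u,\sigma t,\sigma u$ are four different trees. There are no boundaries in this bar degree and weight, so $H_4(\Ope)\wt4\ne0$.

The Euler characteristic of $\Bao(\Ope)\wt4$ depends only on the dimensions of $\Ope$. It is therefore the same as for the operad $\Arb_M$ of M\'endez, where it is zero by corollary \ref{trees}. If $\Ope$ were Koszul, it would equal $\dim H_4(\Ope)\wt4>0$.
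\end{proof}

We do not know whether the other implication, from the Koszulness of $\Ope$ to that of $M$, can also fail without (T1).

\subsection{Rooted operads that are not arboreal}

For general rooted operads, neither implication between the Koszulness of $\Ope$ and that of $M_\Ope$ is valid.

\begin{ex}
In characteristic zero, the operad defined by $(xy)z=-x(yz)$ is not Koszul \cite{MR}. It is simply rooted by the first input, its root monoid is the Koszul monoid $1+X$, and its defect vanishes up to weight two. So weight three cannot be omitted from corollary \ref{three}.
\end{ex}

\begin{ex}
Let $A$ be generated by $a,b,c$, with relations $ab=0$, $a^2=b^2$, and all quadratic monomials containing $c$. A basis of $A$ is $1,a,b,c,ba,a^2$. The subalgebra generated by $a$ and $b$ is a retract with Hilbert series $1+2t+2t^2$. The coefficient of $t^4$ in $(1-2t+2t^2)^{-1}$ is $-4$, so neither this retract nor $A$ is Koszul.

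Define a nonsymmetric operad with $A_{n-1}$ in arity $n$ as follows. For generators $x$ and $y$, put $x\circ_1y=xy$, and put $x\circ_2y=0$ except that $c\circ_2a=a^2$. The axioms hold because $A_3=0$. In the path-lexicographic order, the normal quadratic monomials are $b\circ_1a$ and $c\circ_2a$. No tree with three vertices has both of its edges of these types. The operad thus has a PBW basis, and it is Koszul by \cite{Hof}.

Its symmetrization $\Qpe$ is a Koszul operad for which $K=\partial\Qpe\cong M_A$ is quadratic and not Koszul. So for operad structures on small trees, unlike those on all trees, Koszulness of the operad does not imply that of the monoid.

The dual $\Ope=\Qpe^!$ is Koszul as well. By the proof of theorem \ref{duality}, its root monoid is $K^!$, which is not Koszul. Hence $\Ope$ is not arboreal. Yet its defect vanishes up to weight three, by \eqref{five}: both $\partial H_2(\Ope)$ and $H_2(K^!)$ are dual to $K\wt2$, and $H_3(K^!)\wt3=(K\wt3)^*=0$. In corollary \ref{three}, therefore, the Koszulness of the root monoid cannot be replaced by that of the operad.
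\end{ex}

\end{document}
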